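\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\pset}{\mathcal{P}}
\newcommand{\dalph}{\widetilde{\Sigma}}
\newcommand{\traces}{TR(\dalph)}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\sinit}{s_{\mathrm{in}}}

\title{Zielonka's theorem for quantum automata holds\\ exactly over chordal architectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
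\maketitle

\begin{abstract}
By Zielonka's theorem, a finite automaton in which independent actions commute can be implemented by finite-state processes that communicate only on shared actions, whatever the architecture. We determine the architectures over which this remains true for unitary quantum automata. If the dependence graph is chordal, every such automaton is simulated exactly by local unitary gates, with logarithmically many qubits per process. Over every other distributed alphabet, there is a quantum automaton whose acceptance probability no finite-dimensional asynchronous implementation approximates with an error below $1/2$. This holds even if the implementation may use local unital channels, in cascade with an arbitrary classical asynchronous automaton. On a ring of four processes, the counterexample has a single qubit. Finally, we show that reversible automata and probabilistic automata can be distributed over every architecture.
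\end{abstract}

\section{Introduction}

Mazurkiewicz traces \cite{book} describe the behaviours of a fixed set of processes that synchronize on shared actions. A sequential machine is a meaningful specification for such a system when actions with no common process commute in it. Zielonka's theorem \cite{Zie} says that for finite automata this necessary condition is sufficient: the specification can be implemented by an asynchronous automaton, in which each action reads and updates only the processes that take part in it. In short, \emph{commutation can always be realized by locality}.

Adsul, Gastin, Sarkar and Weil \cite{AGSW20,AGSW22} put this theorem in algebraic form: every morphism from a trace monoid to a finite transformation monoid is simulated by an \emph{asynchronous} morphism. They then asked how much of the structure of the specification the simulation can retain. Their question concerns the Krohn-Rhodes decomposition into resets and groups, and they answered it for acyclic architectures. Adsul, Gastin, Kulkarni and Weil \cite{AGKW} later obtained a cascade of localized reset and permutation automata for every regular trace language.

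In this work, we follow the group side of this theory from finite groups to compact ones. A morphism from a trace monoid to a unitary group is the transition structure of a quantum automaton in the sense of Moore and Crutchfield \cite{MC}. It is asynchronous when each process holds a quantum register and each action is a gate on the registers of its participants. We ask whether commutation can still be realized by locality. The classical constructions \cite{Zie,MS} give no guidance, because they copy and overwrite states, and a unitary gate can do neither to an unknown state.

Our main result, Theorem~\ref{thm:main}, answers this question for every distributed alphabet: the quantum Zielonka theorem holds if and only if the dependence graph is chordal. Chordal alphabets include the acyclic architectures. They are known to admit simpler and smaller classical constructions \cite{DM,LMP}. For finite automata, chordality thus affects only the cost of an implementation. For quantum automata it decides whether one exists.

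Over a chordal alphabet we obtain an exact simulation, whose local dimensions are polynomial in the dimension of the specification when the alphabet is fixed. Like the construction of M\'etivier, Diekert and Muscholl \cite{DM}, ours removes one letter at a time. It hides the data under a quantum one-time pad \cite{AMTW} whose key belongs to that letter. Two extreme cases were known in other language. For two independent groups of letters, the statement is the tensor decomposition of commuting finite-dimensional algebras. For pairwise dependent letters, it is the existence of quantum secret sharing schemes for all intersecting access structures \cite{Got}.

Over any other alphabet the theorem fails as badly as it can: for a suitable automaton, no implementation has a smaller worst-case error than tossing a fair coin. We allow the implementation an entangled initial state, a global final measurement, local unital channels, and control by any deterministic asynchronous automaton, such as the gossip automaton of \cite{MS}. The counterexample has a transcendental amplitude. It follows, however, that even for automata of a fixed dimension with rational amplitudes there is no bound on the size of an implementation.

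The closest earlier work on this side comes from position-based cryptography. Folkertsma, Grinko, Muuss and Speelman \cite{FGMS} recently proved that almost every two-qubit unitary has no exact non-local computation protocol with finite-dimensional resources. A related result of Miller and Alnawakhtha \cite{MA} concerns single-qubit position verification. An exact simulation on a ring of four processes can be read as such a protocol, and our Lemma~\ref{lem:rigid} is a form of the rigidity discovered in these papers. We give it a short direct proof. The new work in the negative direction is to extract an exact code from an implementation that only approximates one probability, under classical control and noise, and to do so for every non-chordal alphabet.

Quantum automata are reversible and have continuous parameters. Our last two theorems show that neither feature is an obstacle by itself. Over every architecture, a morphism to a finite group is computed by a local cascade product of copies of that group, with no resets. Over every architecture, a probabilistic automaton is equivalent to a probabilistic asynchronous automaton. Jesi, Pighizzini and Sabadini \cite{JPS} proved the latter statement for acyclic dependence graphs, and we know of no earlier proof of the general case.

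Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:frame} introduces the quantum models and states the main theorem. We treat chordal alphabets in Section~\ref{sec:chordal} and all others in Section~\ref{sec:holes}. Reversible and probabilistic automata are the subject of Section~\ref{sec:classical}. Section~\ref{sec:concl} records what we have not settled.

\section{Preliminaries}\label{sec:prelim}

\subsection{Traces and Asynchronous Automata}

We use the notation of \cite{AGSW20}. Fix a finite non-empty set $\pset$ of processes and a \emph{distributed alphabet} $\dalph=\{\Sigma_i\}_{i\in\pset}$, with $\Sigma=\bigcup_i\Sigma_i$ finite. For a letter $a$, let $\loc(a)=\{i\mid a\in\Sigma_i\}$. For a word $y$, let $\loc(y)$ be the union of the locations of its letters. Letters with disjoint locations are \emph{independent}, and other pairs are \emph{dependent}. The trace monoid $\traces$ is the quotient of $\Sigma^*$ by the relations $ab=ba$ for independent $a,b$. We write a word for the trace it represents.

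The \emph{dependence graph} has vertex set $\Sigma$ and joins distinct dependent letters. A \emph{hole} is an induced cycle of length at least four. We call $\dalph$ \emph{chordal} if its dependence graph has no hole. Every non-empty chordal graph has a \emph{simplicial} vertex, one whose neighbours are pairwise adjacent \cite{Dirac}.

\begin{example}\label{ex:ring}
The \emph{triangle} has three letters, with locations $\{1,2\}$, $\{2,3\}$ and $\{3,1\}$. It is chordal, although its processes communicate in a cycle. The \emph{four-ring} has letters $a,b,c,d$, with locations $\{1,2\}$, $\{2,3\}$, $\{3,4\}$ and $\{4,1\}$. It is not chordal.
\end{example}

An \emph{asynchronous automaton} $A=(\{S_i\},\{\delta_a\},\sinit)$ consists of finite sets $S_i$ of local states, maps $\delta_a\colon S_a\to S_a$ on the sets $S_a=\prod_{i\in\loc(a)}S_i$, and an initial state in $S_\pset=\prod_iS_i$. The letter $a$ applies $\delta_a$ to the component $s_a$ of a global state $s$ and leaves the other components alone. This defines an action $s\cdot t$ of $\traces$ on $S_\pset$. By Zielonka's theorem \cite{Zie}, every recognizable trace language has the form $\{t\mid \sinit\cdot t\in F\}$ for some such $A$ and some $F\subseteq S_\pset$. In a \emph{local cascade product}, the transition of each factor on $a$ may depend on the $a$-states of the earlier factors, read before they are updated.

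\subsection{Operators and Channels}

All Hilbert spaces are complex and finite-dimensional. We write $B(H)$ for the operators on $H$. An \emph{algebra} is a subalgebra of $B(H)$ that contains the identity and is closed under adjoints. It is spanned by its unitaries, and it contains the spectral projections of its normal elements. An \emph{effect} is an operator $F$ with $0\le F\le 1$. A \emph{contraction} is an operator of norm at most $1$. Since $1-X^*X\geq 0$ for a contraction $X$, we have
\begin{equation}\label{eq:contr}
\|X\eta\|=\|\eta\|\quad\Longrightarrow\quad X^*X\eta=\eta .
\end{equation}

A \emph{channel} is a completely positive trace-preserving map $\Lambda\colon B(H)\to B(H)$. It is \emph{unital} if $\Lambda(1)=1$. Unitary gates, projective measurements whose outcome is forgotten, and mixtures of these are unital. A unital channel is a contraction of $B(H)$ for the Hilbert-Schmidt norm, as one sees by taking traces in the Kadison-Schwarz inequality $\Lambda(X)^*\Lambda(X)\le\Lambda(X^*X)$.

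Given spaces $\{H_i\}_{i\in\pset}$ and $P\subseteq\pset$, let $H_P=\bigotimes_{i\in P}H_i$. A \emph{$P$-operator} is an operator on $H_\pset$ of the form $X\otimes 1$ with $X\in B(H_P)$. This is the linear counterpart of the $P$-maps of \cite{AGSW20}. If $P$ and $P'$ are disjoint, then $P$-operators commute with $P'$-operators.

\section{A Quantum Framework}\label{sec:frame}

\subsection{Quantum Automata and Asynchronous Simulation}

\begin{definition}
A \emph{unitary morphism} over $\dalph$ is a family $\{U_a\}_{a\in\Sigma}$ of unitaries on a space $H$ such that $U_aU_b=U_bU_a$ for independent $a,b$. For $t=a_1\cdots a_k$ we set $U_t=U_{a_k}\cdots U_{a_1}$. A \emph{quantum automaton} $Q$ consists of a unitary morphism, a unit vector $\xi\in H$ and an effect $F$. Its \emph{behaviour} is the acceptance probability $f_Q(t)=\langle U_t\xi,FU_t\xi\rangle$.
\end{definition}

\begin{definition}
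An \emph{asynchronous simulation} of $\{U_a\}$ consists of spaces $\{H_i\}$, a unitary $\loc(a)$-operator $W_a$ for each letter $a$, and an isometry $V\colon H\to H_\pset$, such that $W_aV=VU_a$ for all $a$.
\end{definition}

The condition is equivalent to $V^*W_a=U_aV^*$. The surjection $V^*$ therefore plays the role of the surjection between state sets in the simulations of \cite{AGSW20}. With initial vector $V\xi$ and effect $VFV^*$, the gates $W_a$ have the same behaviour as $Q$.

\subsection{Local Cascade with a Classical Automaton}

Our impossibility result applies to a more liberal kind of implementation, in which a classical asynchronous automaton selects the quantum operations.

\begin{definition}\label{def:controlled}
A \emph{controlled automaton} $C$ consists of
\begin{itemize}
\item an asynchronous automaton $A=(\{S_i\},\{\delta_a\},\sinit)$;
\item spaces $\{H_i\}$ and an initial density operator on $H_\pset$;
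\item a unital channel $\Lambda_{(a,s_a)}$ on $B(H_{\loc(a)})$ for each $a\in\Sigma$ and $s_a\in S_a$;
\item an effect $F_s$ on $H_\pset$ for each $s\in S_\pset$.
\end{itemize}
The letter $a$ takes the configuration $(s,\rho)$ to $(s\cdot a,(\Lambda_{(a,s_a)}\otimes\mathrm{id})(\rho))$. If $t$ leads from the initial configuration to $(s,\rho)$, then $f_C(t)=\tr(F_s\rho)$. The \emph{size} of $C$ is the largest of the numbers $|S_i|$ and $\dim H_i$.
\end{definition}

Controlled automata include all asynchronous automata and all asynchronous simulations. We say that $C$ \emph{approximates $Q$ within $\varepsilon$} if $|f_C(t)-f_Q(t)|\le\varepsilon$ for every trace $t$. The constant behaviour $1/2$ approximates every $Q$ within $1/2$.

\begin{theorem}\label{thm:main}
For a distributed alphabet $\dalph$, the following are equivalent.
\begin{enumerate}
\item $\dalph$ is chordal.
\item Every unitary morphism over $\dalph$ has an asynchronous simulation.
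\item Every quantum automaton over $\dalph$ is approximated by some controlled automaton within some $\varepsilon<1/2$.
\end{enumerate}
\end{theorem}

We have just seen that (2) implies (3). Theorem~\ref{thm:chordal} will show that (1) implies (2), and Theorem~\ref{thm:holes} that (3) implies (1).

\subsection{Codes and Available Operators}

Both directions use the following notion, which is familiar from operator algebra quantum error correction \cite{BKK}.

\begin{definition}
A \emph{code} is an isometry $V\colon H\to H_\pset$. An operator $x\in B(H)$ is \emph{available} to $P\subseteq\pset$ if there is a $P$-operator $X$ with $XV=Vx$ and $X^*V=Vx^*$. We call $X$ a \emph{lift} of $x$.
\end{definition}

\begin{lemma}\label{lem:avail}
Fix a code $V$ and a set $P$ of processes.
\begin{enumerate}
\item The operators available to $P$ form an algebra.
\item A unitary available to $P$ has a unitary lift.
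\item If $x$ is unitary and $XV=Vx$ for a $P$-operator $X$ that is a contraction, then $x$ is available to $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Linear combinations, products and adjoints of lifts are lifts, which gives (1). For (2), write $x=e^{\mathrm{i}h}$ with $h$ a Hermitian element of the algebra generated by $x$. If $X$ lifts $h$, then so does $Y=(X+X^*)/2$, and $e^{\mathrm{i}Y}$ lifts $x$. For (3), let $\psi\in H$ and $\eta=Vx^*\psi$. Then $X\eta=V\psi$ has the same norm as $\eta$, so \eqref{eq:contr} gives $X^*V\psi=Vx^*\psi$.
\end{proof}

Thus an asynchronous simulation of $\{U_a\}$ amounts to a code in which each $U_a$ is available to $\loc(a)$.

\section{A Distribution Result for Chordal Alphabets}\label{sec:chordal}

Suppose that the data is masked by a random unitary from an algebra $M$, and that the key is kept in superposition. The next lemma says that the holder of the key can then apply any element of $M$ without touching the data.

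\begin{lemma}\label{lem:pad}
Let $M\subseteq B(H)$ be an algebra and $n=\dim H$. There are $m\le n^4+1$ unitaries $u_1,\dots,u_m\in M$ and positive weights $w_j$ with sum $1$ such that the isometry
\[
E\colon H\to\CC^m\otimes H,\qquad E\psi=\sum_{j}\sqrt{w_j}\,\ket{j}\otimes u_j^*\psi
\]
has the following property. For each unitary $x\in M$, there is a unitary $X$ on $\CC^m$ with $(X\otimes1)E=Ex$.
\end{lemma}

\begin{proof}
Let $\mu$ be the Haar probability measure on the group $\mathcal U$ of unitaries of $M$. For $u\in\mathcal U$, the products $u_{kl}\overline{u_{k'l'}}$ of matrix entries form a Hermitian matrix of order $n^2$. Such matrices lie in a real vector space of dimension $n^4$. By Carath\'eodory's theorem, we can choose $m\le n^4+1$ elements $u_j$ and weights $w_j$ so that the weighted average of each of these products equals its $\mu$-average.

Let $\mathcal E\subseteq L^2(\mathcal U,\mu)$ be the space of functions $u\mapsto\ell(u^*)$, where $\ell$ is a linear form on $B(H)$. By the choice above, the map
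\[
J\colon\mathcal E\to\CC^m,\qquad Jg=\sum_j\sqrt{w_j}\,g(u_j)\ket{j}
\]
is an isometry. For $x\in\mathcal U$, the translation that sends $g$ to $u\mapsto g(x^*u)$ preserves $\mathcal E$, and it is unitary because $\mu$ is invariant. Transport it to $J\mathcal E$ and extend it to a unitary $X$ on $\CC^m$.

For $\varphi,\psi\in H$, the vector $(1\otimes\bra{\varphi})E\psi$ is the image under $J$ of $u\mapsto\langle\varphi,u^*\psi\rangle$. Hence $X$ sends it to the image of $u\mapsto\langle\varphi,u^*x\psi\rangle$, which is $(1\otimes\bra{\varphi})Ex\psi$.
\end{proof}

The induction below needs a whole algebra for each letter.

\begin{theorem}\label{thm:chordal}
Let $\dalph$ be chordal and $n=\dim H$. Let $\{M_a\}_{a\in\Sigma}$ be algebras on $H$ such that $M_a$ commutes with $M_b$ for independent $a,b$. Then there is a code $V\colon H\to H_\pset$ in which every element of $M_a$ is available to $\loc(a)$, for each $a$, and
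\[
\dim H_i\le n\,(n^4+1)^{|\Sigma_i|}\qquad(i\in\pset).
\]
In particular, every unitary morphism on $H$ has an asynchronous simulation with these dimensions.
\end{theorem}

\begin{proof}
We use induction on $|\Sigma|$. If $\Sigma$ is empty, we give $H$ to one process and $\CC$ to the others. Otherwise, let $a$ be a simplicial letter, and take $m$, $u_j$ and $w_j$ from Lemma~\ref{lem:pad} applied to $M_a$.

\paragraph*{Removing the letter $a$}
For $b\neq a$, let $M'_b$ be the algebra generated by the $m$ conjugates $u_j^*M_bu_j$. If $b$ is independent of $a$, then $M'_b=M_b$.

Let $b,c\neq a$ be independent. Since $a$ is simplicial, one of them, say $c$, is independent of $a$. Then $M'_c=M_c$ commutes with $M_b$ and with every $u_j$, and so it commutes with $M'_b$. The alphabet without $a$ is chordal, so the induction hypothesis gives a code $V'$ for the family $\{M'_b\}_{b\ne a}$.

\paragraph*{Adding the key}
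Give each process in $\loc(a)$ a further register $\CC^m$, and write $\ket{\boldsymbol j}$ for the state in which all these registers hold $j$. Define
\[
V\psi=\sum_j\sqrt{w_j}\,\ket{\boldsymbol j}\otimes V'u_j^*\psi .
\]
This is an isometry, and the bound on the dimensions holds. We check availability in three cases.

Let $x$ be a unitary of $M_a$. Let the unitary $X$ of Lemma~\ref{lem:pad} act on the span of the vectors $\ket{\boldsymbol j}$, and extend it by the identity on the orthogonal complement. This gives a unitary $\loc(a)$-operator that sends $V\psi$ to $Vx\psi$. By Lemma~\ref{lem:avail}, all of $M_a$ is available to $\loc(a)$.

Let $x\in M_b$ with $b$ independent of $a$. Since $x$ and $x^*$ commute with every $u_j^*$, a lift of $x$ for $V'$ is also a lift for $V$.

Let $x\in M_b$ with $b\ne a$ dependent on $a$, and choose $i\in\loc(a)\cap\loc(b)$. For each $j$, let $X_j$ be a $\loc(b)$-operator that lifts $u_j^*xu_j\in M'_b$ for $V'$. Put $X=\sum_j\ket j\bra j\otimes X_j$, where the first factor is the new register of process $i$. This is a $\loc(b)$-operator, and
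\[
XV\psi=\sum_j\sqrt{w_j}\,\ket{\boldsymbol j}\otimes V'(u_j^*xu_j)u_j^*\psi=Vx\psi .
\]
The same calculation gives $X^*V=Vx^*$. This completes the induction.

For the last assertion, let $M_a$ be the algebra generated by $U_a$ and apply Lemma~\ref{lem:avail}(2).
\end{proof}

The simulation has the shape of a cascade. Each letter acts on a key of its own, under the control of the keys of the dependent letters that were removed before it. Process $i$ holds $O((1+|\Sigma_i|)\log n)$ qubits.

\section{An Obstruction for Non-Chordal Alphabets}\label{sec:holes}

We first show that exact codes obey an arithmetic constraint. We then attach a quantum automaton to each hole, and prove that any approximate implementation of it contains an exact code.

\subsection{A Rigidity Lemma}

Say that an operator is \emph{doubly available} in a code if it is available to each of two disjoint sets of processes. As explained in the introduction, the next lemma is a variant of the rigidity results of \cite{MA,FGMS}. Where those arguments differentiate along a smooth path of solutions, we use a derivation of the field $\CC$.

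\begin{lemma}\label{lem:rigid}
If two orthogonal projections $p$ and $q$ are doubly available in the same code, then $\tr(pq)$ is an algebraic number.
\end{lemma}

\begin{proof}
Suppose that $\tau=\tr(pq)$ is transcendental. In characteristic zero, a derivation extends to any field extension \cite[Ch.~VIII, \S5]{Lang}. Extending $d/d\tau$ from $\mathbb Q(\tau)$, we get a derivation $\partial\colon\CC\to\CC$ with $\partial\tau=1$. Fix orthonormal bases of $H$ and of each $H_i$, and use the product basis of $H_\pset$. Apply $\partial$ to matrices entry by entry. It satisfies the Leibniz rule, commutes with the trace, and sends $P$-operators to $P$-operators.

Let $V$ be the code and put $K=V^*(\partial V)$. Let $X$ and $Y$ lift $p$ to two disjoint sets of processes, so that
\[
XV=YV=Vp,\qquad V^*X=V^*Y=pV^* .
\]
Apply $\partial$ to $XV=Vp$ and multiply on the left by $V^*$. This gives
\[
\partial p=[p,K]+Z,\qquad\text{where } Z=V^*(\partial X)V .
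\]
The operator $\partial X$ commutes with $Y$. Hence $Zp=V^*(\partial X)YV=V^*Y(\partial X)V=pZ$.

Since $p^2=p$, both $D=\partial p$ and $D=[p,K]$ satisfy $D=pD+Dp$. So does their difference $Z$, and therefore $Z=2pZ$. Multiplying by $p$ gives $pZ=0$, and then $Z=0$.

Thus $\partial p=[p,K]$. In the same way $\partial q=[q,K]$, with the same $K$. We conclude that
\[
1=\partial\tr(pq)=\tr\big([p,K]q+p[q,K]\big)=\tr\,[pq,K]=0,
\]
a contradiction.
\end{proof}

\subsection{The Automaton of a Hole}\label{sec:Q}

Let $\omega=(3+4\mathrm{i})/5$. It has modulus $1$, and it is not a root of unity, since the only roots of unity in $\mathbb Q(\mathrm{i})$ are $\pm1$ and $\pm\mathrm{i}$. For real $\theta$, let $\pi_\theta$ be the orthogonal projection of $\CC^2$ onto the line through $(\cos\frac\theta2,\sin\frac\theta2)$. Define the unitary $Z_\theta=1+(\omega-1)\pi_\theta$.

\begin{example}\label{ex:qubit}
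Over the four-ring, our automaton has $H=\CC^2$, $U_a=U_c=Z_0$ and $U_b=U_d=Z_\theta$. It starts in $(1,0)$ and accepts with the effect $\pi_0$.
\end{example}

In a longer hole, a path of letters will stand in for $d$. The device comes from Kim's co-contraction of graphs \cite{Kim}, and we implement it with a clock register.

Let $a,b,c,z_1,\dots,z_m$ be the letters of a hole, in cyclic order, with $m\geq1$. Let $H=\CC^2\otimes\CC^m$, and call the second factor the \emph{clock}. The automaton $Q_\theta$ has the following unitaries.
\begin{itemize}
\item The letter $a$ applies $Z_0$ to the qubit if the clock is at $m$, and does nothing otherwise.
\item The letters $b$ and $c$ apply $Z_\theta$ and $Z_0$ respectively, whatever the clock.
\item The letter $z_1$ applies $Z_\theta$ if the clock is at $1$, and does nothing otherwise.
\item For $2\le j\le m$, the letter $z_j$ exchanges the clock positions $j-1$ and $j$.
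\item Letters outside the hole act as the identity.
\end{itemize}
The initial vector is $(1,0)\otimes\ket m$ and the effect is $\pi_0\otimes 1$. For $m=1$ this is Example~\ref{ex:qubit}.

We check that letters which are not adjacent on the hole commute. The pair $a,c$ uses only $Z_0$, and the pair $b,z_1$ uses only $Z_\theta$. For $j\geq 2$, the letter $z_j$ acts only on the clock, so it commutes with $b$ and $c$. In the remaining pairs, namely $a,z_j$ with $j<m$ and $z_j,z_k$ with $|j-k|\ge2$, the two letters involve disjoint sets of clock positions.

From now on, $d$ denotes the word
\[
d=z_m\cdots z_2\,z_1\,z_2\cdots z_m .
\]
Started with the clock at $m$, it moves the clock to $1$, applies $Z_\theta$, and moves the clock back. Hence $a,b,c,d$ preserve $\CC^2\otimes\ket m$ and act on it as in Example~\ref{ex:qubit}. Because the hole has no chord,
\begin{equation}\label{eq:disjoint}
\loc(a)\cap\loc(c)=\emptyset,\qquad\loc(b)\cap\loc(d)=\emptyset .
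\end{equation}

We pass to the Bloch sphere. Each $y\in\{a,b,c,d\}^*$ acts on the qubit by a rotation $R_y\in\SO$, with $R_{yy'}=R_{y'}R_y$. Let $e,e'\in\mathbb R^3$ be the Bloch vectors of $\pi_0$ and $\pi_\theta$, so that $\langle e,e'\rangle=\cos\theta$. Then $R_a=R_c$ is a rotation of infinite order about $e$, and $R_b=R_d$ is a rotation of infinite order about $e'$. Moreover,
\begin{equation}\label{eq:bloch}
f_{Q_\theta}(y)=\tfrac12\big(1+\langle e,R_ye\rangle\big).
\end{equation}

\subsection{From an Approximation to an Exact Code}

We use three standard facts about compactness. The closure of the positive powers of an element of a compact semigroup contains an idempotent. A closed submonoid of a compact group is a subgroup. Finally, if $G$ is a closed group of unitaries of a space $K$, then every continuous irreducible representation of $G$ occurs in $K^{\otimes k}\otimes\overline K{}^{\otimes l}$ for some $k,l\ge0$ \cite[Ch.~III, \S4]{BtD}.

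\begin{proposition}\label{prop:extract}
Let $0<\theta<\pi$, and suppose that a controlled automaton $C$ approximates $Q_\theta$ within some $\varepsilon<1/2$. Then there is a code for $\CC^3$ in which the orthogonal projections onto $\CC e$ and onto $\CC e'$ are both doubly available.
\end{proposition}

\begin{proof}
Let $A$ and $\{H_i\}$ be as in Definition~\ref{def:controlled}. Give $K_i=B(H_i)$ the Hilbert-Schmidt inner product, so that $K_\pset=B(H_\pset)$. For a global state $s$ of $A$ and a word $y$, let $T_{s,y}$ be the composition of the channels applied when $y$ is read from $s$. It is a contraction of $K_\pset$ and a $\loc(y)$-operator, and it depends only on $s$ and the trace of $y$.

\paragraph*{Choosing a classical state}
Choose $N\ge1$ such that the $N$-th power of every transformation of $S_\pset$ is idempotent. Put
\[
u=a^Nc^N,\quad v=b^Nd^N,\quad w=(uv)^{N-1}u,\quad y_0=(uv)^Nu,
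\]
and let $s=\sinit\cdot y_0$ and $s'=s\cdot v$. By \eqref{eq:disjoint}, the words $a^N$ and $c^N$ act as commuting idempotents, so both fix $s$. Likewise $b^N$ and $d^N$ fix $s'$. Also $s'\cdot w=\sinit\cdot(uv)^{2N}u=s$.

Call $y\in\{a,b,c,d\}^*$ a \emph{loop} if $s\cdot y=s$. We have found the loops
\[
a^N,\quad c^N,\quad vw,\quad vb^Nw,\quad vd^Nw .
\]
Let $\mathcal S$ be the closure of the set of pairs $(T_{s,y},R_y)$, where $y$ ranges over all loops. It is a compact monoid, and its projection to $\SO$ is a closed subgroup. This subgroup contains $R_a^N$. Since $R_v$ commutes with $R_b$, it also contains
\begin{equation}\label{eq:Rb}
R_{vw}^{-1}R_{vb^Nw}=R_v^{-1}R_b^NR_v=R_b^N .
\end{equation}
Hence it contains all rotations about $e$ and all rotations about $e'$. These axes are distinct, so the projection of $\mathcal S$ is the whole of $\SO$.

Let $\rho_0$ be the quantum state of $C$ after $y_0$, and put $\ell(T)=\tr(F_sT(\rho_0))$. For a loop $y$ we have $f_C(y_0y)=\ell(T_{s,y})$. By \eqref{eq:bloch} and continuity,
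\begin{equation}\label{eq:approx}
\big|\ell(T)-\tfrac12(1+\langle e,RR_{y_0}e\rangle)\big|\le\varepsilon\qquad\text{for all }(T,R)\in\mathcal S .
\end{equation}

\paragraph*{Isolating the reversible part}
Every idempotent of $\mathcal S$ has the form $(E,1)$, where $E$ is an idempotent contraction and hence an orthogonal projection. Choose one with $E$ of least rank, and let $K$ be the range of $E$.

We claim that for every $(T,R)\in\mathcal S$, the operator $T$ maps $K$ unitarily onto itself. The closure of the positive powers of $(ETE,R)$ contains an idempotent $(E',1)$. The range of $E'$ lies in $K$, so $E'=E$ by minimality. For $\kappa\in K$, every positive power of $ETE$ sends $\kappa$ to a vector of norm at most $\|ET\kappa\|$. Therefore
\[
\|\kappa\|=\|E'\kappa\|\le\|ET\kappa\|\le\|T\kappa\|\le\|\kappa\| .
\]
Equality holds throughout, so $T\kappa\in K$ and $\|T\kappa\|=\|\kappa\|$. This proves the claim.

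It follows that $\widehat G=\{(T|_K,R)\mid(T,R)\in\mathcal S\}$ is a compact group. It projects onto $\SO$, so $\{R\mid(1,R)\in\widehat G\}$ is a normal subgroup of the simple group $\SO$.

Suppose that this subgroup is all of $\SO$. Then for each $R$ there is $(T,R)\in\mathcal S$ with $T|_K=1$, and so $(E,R)=(T,R)(E,1)\in\mathcal S$. Apply \eqref{eq:approx} once with $RR_{y_0}e=e$ and once with $RR_{y_0}e=-e$. We find that $\ell(E)$ is within $\varepsilon$ of both $1$ and $0$, which is impossible.

The subgroup is therefore trivial. Let $G$ be the projection of $\widehat G$ to the unitaries of $K$. Then $\widehat G$ is the graph of a continuous surjective homomorphism $r\colon G\to\SO$.

\paragraph*{Finding local operators}
We claim that for each $x\in\{a,b,c,d\}$ there are a contraction $X_x$ of $K_\pset$ and an element $\gamma_x\in G$ such that
\begin{equation}\label{eq:local}
X_x\text{ is a $\loc(x)$-operator},\qquad X_x|_K=\gamma_x,\qquad r(\gamma_x)=R_x^N .
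\end{equation}
For $x=a$ and $x=c$, take $X_x=T_{s,x^N}$. For $x=b$, put
\[
B=T_{s,b^N},\qquad B'=T_{s',b^N},\qquad D=T_{s\cdot b^N,d^N},\qquad W=T_{s',w}.
\]
By \eqref{eq:disjoint}, $B'$ commutes with $D$. Hence $T_{s,vw}=WDB$ and $T_{s,vb^Nw}=WDB'B$. Define
\[
\gamma_b=(T_{s,vw}|_K)^{-1}\,(T_{s,vb^Nw}|_K).
\]
Then $r(\gamma_b)=R_b^N$ by \eqref{eq:Rb}. For $\kappa\in K$ we have
\[
WD(B'B\kappa)=WD(B\gamma_b\kappa),
\]
and this vector has norm $\|\kappa\|$. All the operators involved are contractions. So $WD$ preserves the norms of $B'B\kappa$ and $B\gamma_b\kappa$, and $B$ preserves the norm of $\gamma_b\kappa$. Apply $(WD)^*$ and then $B^*$ to both sides. By \eqref{eq:contr}, we obtain $B^*B'B\kappa=\gamma_b\kappa$. Thus $X_b=B^*B'B$ satisfies \eqref{eq:local}. The case $x=d$ is symmetric, since $b^Nd^N$ and $d^Nb^N$ are the same trace.

\paragraph*{Building the code}
The representation $r$ of $G$ on $\CC^3$ is irreducible. Hence, for some $k,l$, there is a $G$-equivariant isometry
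\[
V\colon\CC^3\to K^{\otimes k}\otimes\overline K{}^{\otimes l}\subseteq\bigotimes_{i\in\pset}\big(K_i^{\otimes k}\otimes\overline{K_i}{}^{\otimes l}\big).
\]
We regard $V$ as a code in which process $i$ holds $K_i^{\otimes k}\otimes\overline{K_i}{}^{\otimes l}$. The contraction $Y_x=X_x^{\otimes k}\otimes\overline{X_x}{}^{\otimes l}$ is a $\loc(x)$-operator, and $Y_xV=VR_x^N$ by \eqref{eq:local}. By Lemma~\ref{lem:avail}, $R_x^N$ and its spectral projections are available to $\loc(x)$.

The fixed space of $R_a^N=R_c^N$ is $\CC e$, and that of $R_b^N=R_d^N$ is $\CC e'$. By \eqref{eq:disjoint}, the projections onto these lines are doubly available.
\end{proof}

\subsection{The Impossibility Theorem}

\begin{theorem}\label{thm:holes}
Suppose that $\dalph$ has a hole of length $m+3$. Let $0<\theta<\pi$ be such that $\cos\theta$ is transcendental, for instance $\theta=1$. Then the quantum automaton $Q_\theta$, of dimension $2m$, satisfies
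\[
\sup_{t\in\traces}|f_C(t)-f_{Q_\theta}(t)|\ge\tfrac12
\]
for every controlled automaton $C$.
\end{theorem}

\begin{proof}
Otherwise Proposition~\ref{prop:extract} applies. The product of the projections onto $\CC e$ and $\CC e'$ has trace $\langle e,e'\rangle^2=\cos^2\theta$, and this number is algebraic by Lemma~\ref{lem:rigid}. This contradicts the hypothesis. The number $\cos1$ is transcendental by Lindemann's theorem.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Restricting to rational amplitudes does not restore any bound on the size of an implementation.

\begin{corollary}\label{cor:rational}
Suppose that $\dalph$ has a hole of length $m+3$. For every $k$ and every $\varepsilon<1/2$, there is a quantum automaton of dimension $2m$, with entries in $\mathbb Q(\mathrm i)$, that no controlled automaton of size at most $k$ approximates within $\varepsilon$.
\end{corollary}

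\begin{proof}
Up to renaming, the controlled automata of size at most $k$ form a finite union of compact sets. For each $t$, the numbers $f_C(t)$ and $f_{Q_\theta}(t)$ depend continuously on $C$ and $\theta$. Hence the set of $\theta\in[0,\pi]$ for which some such $C$ approximates $Q_\theta$ within $\varepsilon$ is closed. Its complement is open, and it is non-empty by Theorem~\ref{thm:holes}. Rational points are dense on the unit circle, so the complement contains a $\theta$ with $\cos\frac\theta2$ and $\sin\frac\theta2$ rational. Take $Q_\theta$.
\end{proof}

\section{Reversible and Probabilistic Automata over All Architectures}\label{sec:classical}

In this section $\dalph$ is arbitrary.

\subsection{Finite Groups and Local Cascade Products}

For a finite group $G$ and a process $i$, a \emph{$G[i]$-automaton} has $S_i=G$ and trivial local states elsewhere. Each letter of process $i$ multiplies the state on the right by an element of $G$. In a local cascade product of such automata, every $\delta_a$ is a permutation of $S_a$, since the old states can be recovered one factor at a time.

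\begin{theorem}\label{thm:group}
Let $\varphi\colon\traces\to G$ be a morphism to a finite group. There are a local cascade product $A$ of $G[i]$-automata, for various processes $i$, and a map $f\colon S_\pset\to G$ such that $f(\sinit\cdot t)=\varphi(t)$ for all traces $t$.
\end{theorem}

\begin{proof}
For $Y\subseteq\Sigma$, let $\varphi_Y$ be the morphism that agrees with $\varphi$ on $Y$ and sends the other letters to $1$. For $a\in Y$, define
\[
x_{Y,a}(t)=\varphi_Y(t)\,\varphi_{Y\setminus\{a\}}(t)^{-1}.
\]
Each process in $\loc(a)$ will keep a copy of $x_{Y,a}(t)$ in a register, initially $1$. Appending a letter other than $a$ does not change $x_{Y,a}$. Appending $a$ multiplies it on the right by
\[
\varphi_{Y_0}(t)\,\varphi(a)\,\varphi_{Y_0}(t)^{-1},\qquad\text{where }Y_0=Y\setminus\{a\}.
\]
Let $b_1,\dots,b_k$ be the letters of $Y_0$ that are dependent on $a$, and put $Y_j=Y_0\setminus\{b_1,\dots,b_j\}$. The product
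\[
h=x_{Y_0,b_1}(t)\,x_{Y_1,b_2}(t)\cdots x_{Y_{k-1},b_k}(t)
\]
telescopes to $\varphi_{Y_0}(t)\varphi_{Y_k}(t)^{-1}$. All letters of $Y_k$ are independent of $a$, so $\varphi_{Y_k}(t)$ commutes with $\varphi(a)$. The required multiplier is therefore $h\varphi(a)h^{-1}$.

Each factor of $h$ has a copy in $\loc(a)$, because $\loc(b_j)$ meets $\loc(a)$, and it is indexed by a proper subset of $Y$. Fix one such copy for each factor, and order all registers by $|Y|$. This defines a local cascade product of $G[i]$-automata. Finally, removing the letters of $\Sigma$ one at a time expresses $\varphi(t)=\varphi_\Sigma(t)$ as a telescoping product of registers, which defines $f$.
\end{proof}

For morphisms to groups, the reset factors allowed in \cite{AGSW20,AGKW} are thus unnecessary. Combined with Lemma~\ref{lem:rigid}, the theorem also gives a companion to Theorem~\ref{thm:main}, in which the group is fixed and the architecture varies.

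\begin{corollary}\label{cor:compact}
Let $G$ be a closed group of unitaries of $H$, with identity component $G^0$. The following are equivalent.
\begin{enumerate}
\item Over every distributed alphabet, every unitary morphism with values in $G$ has an asynchronous simulation.
\item $G^0$ is central in $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
First let $\{U_a\}$ generate a finite group. Apply Theorem~\ref{thm:group} to the morphism $\varphi(t)=U_t^{-1}$. Let $\Omega$ be the set of reachable global states of $A$. Each letter $a$ permutes $\Omega$, and $f(s\cdot a)=f(s)U_a^{-1}$ for $s\in\Omega$. Define
\[
V\psi=|\Omega|^{-1/2}\sum_{s\in\Omega}\ket s\otimes f(s)\psi ,
\]
where the second factor is given to any one process. If $W_a$ is the permutation matrix of $\delta_a$, then $W_aV=VU_a$.

Now assume (2). Split $H$ into the joint eigenspaces $H^\lambda$ of $G^0$, which are $G$-invariant. On $H^\lambda$, write $U_a=\zeta_aU'_a$ with $|\zeta_a|=1$ and $\det U'_a=1$. The $U'_a$ form a unitary morphism. The group they generate is finite modulo scalars, because $G/G^0$ is finite, and it contains only finitely many scalars, because its determinants are $1$. So it is finite. Simulate $\{U'_a\}$ as above and multiply the gates by $\zeta_a$, obtaining spaces $H_i^\lambda$ and gates $W_a^\lambda$. Give process $i$ the space $\bigoplus_\lambda H_i^\lambda$. Let $a$ act as $W_a^\lambda$ on each $H^\lambda_{\loc(a)}$ and as the identity on the orthogonal complement of these subspaces. This simulates $\{U_a\}$.

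Conversely, suppose that some $g\in G$ does not commute with all of $G^0$. Then neither does some spectral projection $p$ of $g$. The continuous function $h\mapsto\tr(p\,hph^{-1})$ equals $\tr p$ exactly when $h$ commutes with $p$. It is therefore not constant on the connected group $G^0$, and it takes a transcendental value at some $h$. Over the four-ring, put $U_a=U_c=g$ and $U_b=U_d=hgh^{-1}$. An asynchronous simulation would make $p$ and $hph^{-1}$ doubly available, contrary to Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{Probabilistic Automata}

A \emph{probabilistic automaton} over $\dalph$ consists of a finite set $X$, an initial distribution $\mu$, a final set $X_{\mathrm{fin}}$, and stochastic matrices $\{P_a\}$ on $X$ that commute for independent letters. Its behaviour sends $a_1\cdots a_k$ to the mass of $X_{\mathrm{fin}}$ under $\mu P_{a_1}\cdots P_{a_k}$. It is \emph{asynchronous} if $X=\prod_iS_i$ and each $P_a$ is the tensor product of a stochastic matrix on $S_a$ with the identity.

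Over an ordered distributed alphabet, let $\mathrm{lex}(t)$ be the lexicographically least word representing the trace $t$. We use Ochma\'nski's theorem \cite{Och,book}: if $L$ is a regular word language, then $\{t\mid\mathrm{lex}(t)\in L\}$ is a recognizable trace language. Lexicographic normal forms also play a part in Kuske's version of Zielonka's theorem for weighted automata \cite{Kuske}, where the local weights need not be stochastic.

\begin{theorem}\label{thm:prob}
Every probabilistic automaton over $\dalph$ has the same behaviour as an asynchronous one.
\end{theorem}

\begin{proof}
For each letter $a$, define a random map $h\colon X\to X$ by drawing the values $h(x)$ independently, each from row $x$ of $P_a$. The expected transition matrix of $h$ is $P_a$.

Let $\Gamma$ be the alphabet of pairs $(a,h)$, where $a\in\Sigma$ and $h\colon X\to X$, with $\loc(a,h)=\loc(a)$. Fix a linear order on $\Sigma$, and order $\Gamma$ by comparing first components first. For a trace $\tau$ over $\Gamma$, let $\Phi(\tau)$ be the map obtained by applying the second components in the order of $\mathrm{lex}(\tau)$. For each $x\in X$, the language $\{\tau\mid\Phi(\tau)(x)\in X_{\mathrm{fin}}\}$ is recognizable by Ochma\'nski's theorem. By Zielonka's theorem, it is accepted by an asynchronous automaton $A_x$.

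The implementation runs all the $A_x$ in parallel. One process also stores a state $x$, drawn initially from $\mu$. On reading $a$, the processes in $\loc(a)$ draw a fresh random map $h$ for $a$ and perform the transitions on $(a,h)$. The implementation accepts if $A_x$ accepts for the stored $x$.

Fix an input $t$, and let $\tau$ be the random labelled trace. The word $\mathrm{lex}(\tau)$ is obtained by repeatedly removing the minimal event with the least label. Distinct minimal events are independent, so their labels have distinct first components. The order of removal is therefore that of $\mathrm{lex}(t)=a_1\cdots a_k$, whatever maps were drawn. Since the maps are drawn independently, the expected transition matrix of $\Phi(\tau)$ is $P_{a_1}\cdots P_{a_k}$. The two behaviours agree on $t$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Deterministic, reversible and probabilistic automata over traces can all be distributed over every architecture. For unitary quantum automata, this is possible precisely over chordal architectures, and elsewhere neither approximation nor classical time-stamping helps.

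Our negative result has two limits. First, the proof of Proposition~\ref{prop:extract} uses the fact that unital channels are Hilbert-Schmidt contractions. A controlled automaton may overwrite its classical state, but it may not reset a quantum register or feed a measurement outcome back into its classical state.

\begin{question}
Over a non-chordal alphabet, can every quantum automaton be implemented with arbitrary local channels on finite-dimensional registers?
\end{question}

Second, Corollary~\ref{cor:rational} excludes a uniform bound for rational amplitudes, but it does not exhibit a single rational automaton with no implementation.

\begin{question}
Does every unitary morphism with algebraic entries have an asynchronous simulation?
\end{question}

\begin{thebibliography}{99}

\bibitem{AGKW} B.~Adsul, P.~Gastin, S.~Kulkarni and P.~Weil. An expressively complete local past propositional dynamic logic over Mazurkiewicz traces and its applications. In \emph{LICS}, 2024. arXiv:2405.11308.

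\bibitem{AGSW20} B.~Adsul, P.~Gastin, S.~Sarkar and P.~Weil. Wreath/cascade products and related decomposition results for the concurrent setting of Mazurkiewicz traces. In \emph{CONCUR}, 2020. Extended version arXiv:2007.07940.

\bibitem{AGSW22} B.~Adsul, P.~Gastin, S.~Sarkar and P.~Weil. Asynchronous wreath product and cascade decompositions for concurrent behaviours. \emph{Logical Methods in Computer Science} 18(2), 2022.

\bibitem{AMTW} A.~Ambainis, M.~Mosca, A.~Tapp and R.~de Wolf. Private quantum channels. In \emph{FOCS}, 2000.

\bibitem{BKK} C.~B\'eny, A.~Kempf and D.~W.~Kribs. Generalization of quantum error correction via the Heisenberg picture. \emph{Physical Review Letters} 98, 100502, 2007.

\bibitem{BtD} T.~Br\"ocker and T.~tom Dieck. \emph{Representations of Compact Lie Groups}. Springer, 1985.

\bibitem{DM} V.~Diekert and A.~Muscholl. A note on M\'etivier's construction of asynchronous automata for triangulated graphs. \emph{Fundamenta Informaticae} 25, 1996.

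\bibitem{book} V.~Diekert and G.~Rozenberg, editors. \emph{The Book of Traces}. World Scientific, 1995.

\bibitem{Dirac} G.~A.~Dirac. On rigid circuit graphs. \emph{Abh.\ Math.\ Sem.\ Univ.\ Hamburg} 25, 1961.

\bibitem{FGMS} M.~Folkertsma, D.~Grinko, G.~Muuss and F.~Speelman. Perfect non-local quantum computation is impossible. arXiv:2609.40228, 2026.

\bibitem{Got} D.~Gottesman. Theory of quantum secret sharing. \emph{Physical Review A} 61, 042311, 2000.

\bibitem{JPS} S.~Jesi, G.~Pighizzini and N.~Sabadini. Probabilistic asynchronous automata. \emph{Mathematical Systems Theory} 29, 1996.

\bibitem{Kim} S.-h.~Kim. Co-contractions of graphs and right-angled Artin groups. \emph{Algebraic \& Geometric Topology} 8, 2008.

\bibitem{Kuske} D.~Kuske. Weighted asynchronous cellular automata. \emph{Theoretical Computer Science} 374, 2007.

\bibitem{Lang} S.~Lang. \emph{Algebra}. Revised third edition, Springer, 2002.

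\bibitem{LMP} M.~Lehaut, A.~Muscholl and N.~Piterman. From trees to tree-like: distribution and synthesis for asynchronous automata. arXiv:2601.14078, 2026.

\bibitem{MA} C.~A.~Miller and Y.~Alnawakhtha. Perfect cheating is impossible for single-qubit position verification. Preprint, 2024.

\bibitem{MC} C.~Moore and J.~P.~Crutchfield. Quantum automata and quantum grammars. \emph{Theoretical Computer Science} 237, 2000.

\bibitem{MS} M.~Mukund and M.~Sohoni. Keeping track of the latest gossip in a distributed system. \emph{Distributed Computing} 10, 1997.

\bibitem{Och} E.~Ochma\'nski. Regular behaviour of concurrent systems. \emph{Bulletin of the EATCS} 27, 1985.

\bibitem{Zie} W.~Zielonka. Notes on finite asynchronous automata. \emph{RAIRO Informatique Th\'eorique et Applications} 21(2):99--135, 1987.

\end{thebibliography}

\end{document}
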